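\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}

\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}
\newcommand{\ct}[1]{\mathscr{#1}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\CF}{\mathsf{CF}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\PEq}{\mathsf{PEq}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\start}[1]{\bigskip\noindent{\bfseries\itshape #1}}

\begin{document}

\title{Quotient completion for the complexity of canonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

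\begin{abstract}
We study quotients relative to the doctrine of polynomial-time
predicates. We prove that every equivalence relation with a
polynomial-time complete invariant has a polynomial-time canonical form
if and only if $\PP=\NP$. This answers a question of Fortnow and
Grochow on a problem of Blass and Gurevich. We also prove that
$\PP=\UP$ if every polynomial-time equivalence relation has a
polynomial-time complete invariant. By adding quotients freely to an
oracle, we show that neither implication has a relativizing proof for
relations that link only strings of polynomially related lengths.
\end{abstract}

\maketitle

\section{Introduction}

An equivalence relation makes sense in any logic with conjunction and
equality. Maietti and Rosolini \cite{MR} use this observation to define
quotients relative to a doctrine, and they show that such quotients can
be added freely without strengthening the logic. Their construction
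keeps three things apart: having a formal quotient, representing it
inside an object that was already there, and splitting it. When the
logic is that of polynomial time, the difference between the three is
an old problem in complexity theory.

We first recall the problem and what is known about it. Then we describe
our answer and how it reads in the quotient completion.

\medskip\noindent\textit{Three ways to compute with a quotient.}
Let $R$ be an equivalence relation on binary strings. One may be able to
\emph{decide} whether $x\mathrel{R}y$. One may have a \emph{complete
invariant}, a function $g$ such that $x\mathrel{R}y$ exactly when
$g(x)=g(y)$. Or one may have a \emph{canonical form}, a complete
invariant $f$ with $x\mathrel{R}f(x)$ for all $x$. The relations for
which these tasks can be done in polynomial time form the classes
$$\PEq\supseteq\Ker\supseteq\CF,$$
in the notation of \cite{FG}. The three classes coincide if $\PP=\NP$.
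Blass and Gurevich \cite{BG1,BG2} asked in 1984 whether the three tasks
differ, and separated them relative to oracles.

Fortnow and Grochow \cite{FG}, building on \cite{BG2}, obtained the
strongest consequences of a collapse that we know of:
\begin{align*}
\CF=\Ker&\ \Longrightarrow\ \NP=\UP,\\
\Ker=\PEq&\ \Longrightarrow\ \UP\subseteq\mathsf{BQP},\\
\CF=\PEq&\ \Longrightarrow\ \NP=\mathsf{RP}.
\end{align*}
They asked whether $\CF=\Ker$ implies $\PP=\NP$, or whether instead some
oracle makes $\CF=\Ker$, or even $\CF=\PEq$, while $\PP\neq\NP$.

We settle the question in theorem~\ref{main}: \emph{$\CF=\Ker$ if and
only if $\PP=\NP$}. The proof relativizes, so there are no such oracles.
For the other inclusion we replace the quantum algorithm by a
deterministic one. By theorem~\ref{second}, \emph{$\Ker=\PEq$ implies
$\PP=\UP$}, and for relations whose classes have at most two elements
this is an equivalence. Hence the three classes are distinct as soon as
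$\PP\neq\UP$, for instance if integers cannot be factored in
deterministic polynomial time.

In the quotient completion a canonical form is a section of a quotient.
Our first argument resembles that of Diaconescu \cite{D}, who glues two points
when a proposition holds and reads the truth value off a section. We
glue the witnesses of a proposition to a point which is too long to be
chosen. A complete invariant is an embedding of a quotient into the
strings. It gives the quotient a decidable order, which the free
construction does not supply, and we use that order to recover a unique
witness bit by bit. The two arguments are elementary, and
they can be checked without category theory.

Both arguments link short strings to long ones. To show that this is
essential, we carry out the free addition of quotients inside an oracle.
In one relativized world $\PP\neq\UP$, although every polynomially
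bounded relation in $\PEq$ has a canonical form
(theorem~\ref{oracle1}). In another, the length-preserving relations in
$\PEq$ all have complete invariants, but not all have canonical forms
(theorem~\ref{oracle2}). Fortnow and Grochow also asked for an oracle
with $\CF\neq\Ker=\PEq$. The last result answers that further question
for length-preserving relations only.

\section{The doctrine of polynomial time}

Let $\Sigma=\{0,1\}$. Strings are ordered by length and then
lexicographically, and $\Sigma^{\leq\ell}$ is the set of strings of
length at most $\ell$. We fix an injective coding
$\tup{x_1,\ldots,x_j}$ of finite lists of strings which can be computed,
recognized and decoded in polynomial time. A code is at least as long as
each entry, and its length is $O(j+|x_1|+\cdots+|x_j|)$. Polynomials
have natural numbers as coefficients. The class of total polynomial-time
functions on $\Sigma^*$ is $\FP$.

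An elementary doctrine in the sense of \cite{MR} assigns a
meet-semilattice of predicates to each object of a category with finite
products, together with substitution and equality. We need only one
example and its relativizations.

\begin{definition}
The category $\ct{C}$ has the sets $A\subseteq\Sigma^*$ in $\PP$ as
objects. An arrow $A\to B$ is a function which is the restriction of a
function in $\FP$. Products are given by the coding of pairs. The
\emph{doctrine of polynomial time} assigns to $A$ the poset of its
subsets in $\PP$. Substitution is inverse image, and equality on $A$ is
the diagonal $\delta_A$.
\end{definition}

Existential quantification is not part of this structure. Its bounded
form is described by verifiers.

\begin{definition}
A \emph{verifier} is a polynomial-time predicate $V(x,w)$ together with
a polynomial $p\geq1$ such that $V(x,w)$ implies $|w|=p(|x|)$. Such a
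$w$ is a \emph{witness} for $x$, and the \emph{language} of $V$ is the
set of strings that have a witness. The verifier is \emph{unambiguous}
if no string has two witnesses. The languages of verifiers form $\NP$,
and those of unambiguous verifiers form Valiant's class $\UP$ \cite{V}.
\end{definition}

\begin{remark}\label{search}
By the usual search through prefixes, $\PP=\NP$ holds if and only if
every verifier has a function in $\FP$ that returns a witness whenever
there is one. Likewise $\PP=\UP$ holds if and only if every unambiguous
verifier has such a function. Thus the first equation is a principle of
choice for the doctrine, and the second is a principle of unique choice.
\end{remark}

\section{Quotients in the doctrine of polynomial time}

We spell out the elementary quotient completion of \cite{MR} in the
present case.

\begin{definition}
An object of the category $\ct{Q}$ is a pair $(A,R)$, where $A$ is in
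$\ct{C}$ and $R$ is a polynomial-time equivalence relation on $A$. An
arrow $(A,R)\to(B,S)$ is represented by an arrow $f\colon A\to B$ of
$\ct{C}$ such that $x\mathrel{R}y$ implies $f(x)\mathrel{S}f(y)$. Two
representatives $f,f'$ give the same arrow if $f(x)\mathrel{S}f'(x)$ for
all $x\in A$.

The functor $J\colon\ct{C}\to\ct{Q}$ sends $A$ to $(A,\delta_A)$. The
identity of $A$ represents the \emph{quotient arrow} $JA\to(A,R)$.
\end{definition}

\begin{remark}\label{free}
The functor $J$ is full and faithful, so the formal quotients compute no
new function on strings. An element of $(A,R)$ is only a name for an
element of $A$, and two names are compared by running the algorithm for
$R$.
\end{remark}

\begin{definition}
The class $\PEq$ consists of the polynomial-time equivalence relations
on $\Sigma^*$. Such a relation is in $\Ker$ if it has a complete
invariant in $\FP$, and in $\CF$ if it has a canonical form in $\FP$.
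\end{definition}

\begin{prop}\label{dict}
Let $R$ be in $\PEq$.
\begin{enumerate}
\item $R$ is in $\Ker$ if and only if there is a monomorphism
$(\Sigma^*,R)\to J\Sigma^*$.
\item $R$ is in $\CF$ if and only if the quotient arrow
$J\Sigma^*\to(\Sigma^*,R)$ has a section.
\end{enumerate}
\end{prop}

\begin{proof}
An arrow $(\Sigma^*,R)\to J\Sigma^*$ is a function $f$ in $\FP$ which is
constant on classes. If it separates the classes it is monic. The
converse follows by composing with arrows from a singleton. It is a
section of the quotient arrow exactly when $f(x)\mathrel{R}x$ for all
$x$.
\end{proof}

\begin{exm}\label{least}
If $\PP=\NP$, binary search finds the least element of the class of $x$
in polynomial time, for every $R$ in $\PEq$. So in that case
$\CF=\Ker=\PEq$.
\end{exm}

\section{Choice principles from quotients}\label{choice}

We now derive the two principles of remark~\ref{search} from the two
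properties of proposition~\ref{dict}. In each case the relation must be
fixed before we know the polynomial that bounds its canonical form or
its invariant. We therefore make the exponent of a padding part of the
input, so that one relation contains paddings of every degree.

\start{Let $V$ be a verifier with polynomial $p$ and language $L$}
throughout this section. For a string $x$ and $k\geq1$ put
$$N(k,x)=(|x|+2)^k.$$
The binary notation of $N(k,x)$ can be computed in time polynomial in
$k+|x|$. So it takes polynomial time to test, given $1^k$, $x$ and $z$,
whether $z=0^{N(k,x)}$.

\begin{lemma}\label{pad}
For every polynomial $r$ there is $k\geq1$ such that, for every constant
$m$,
$$r\bigl(m\cdot(|x|+p(|x|))\bigr)<N(k,x)$$
for all but finitely many $x$.
\end{lemma}

\begin{proof}
The left side is a polynomial in $|x|$ of degree at most
$\deg r\cdot\max(1,\deg p)$, whatever $m$ is. Take $k$ larger than
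that.
\end{proof}

Consider the \emph{short} and the \emph{long} strings
$$a(k,x,w)=\tup{0,1^k,x,w},\qquad c(k,x)=\tup{1,1^k,x,0^{N(k,x)}},$$
where $k\geq1$, $x$ is any string and $w$ is a witness for $x$. Let $D$
be the equivalence relation whose classes are the sets
$$\{c(k,x)\}\cup\{a(k,x,w)\mid V(x,w)\}$$
and the singletons of all the remaining strings. Identifying the
witnesses of an instance is a device of \cite{BG2}, also used in
\cite{FG}. What we add to each class is the long string, which can be
written down without knowing a witness.

\begin{lemma}\label{Dker}
The relation $D$ is in $\Ker$. If $V$ is unambiguous, its classes have
at most two elements.
\end{lemma}

\begin{proof}
Send $a(k,x,w)$ and $c(k,x)$ to $\tup{0,1^k,x}$, and any other string
$z$ to $\tup{1,z}$. Short and long strings are recognized in polynomial
time, so this is a complete invariant in $\FP$. The second statement is
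clear.
\end{proof}

\begin{lemma}\label{Dsection}
If $D$ is in $\CF$, then $L$ is in $\PP$.
\end{lemma}

\begin{proof}
Let $f$ be a canonical form for $D$ in $\FP$, and let $r$ be a
polynomial with $|f(z)|\leq r(|z|)$. Fix $k$ as in lemma~\ref{pad}.
There is a constant $m$, depending on $k$, such that
$|a(k,x,w)|\leq m(|x|+p(|x|))$. So, for all but finitely many $x$ and
every witness $w$ for $x$,
$$|f(a(k,x,w))|<N(k,x)\leq|c(k,x)|.$$
Consider such an $x$. If it has a witness $w$, then
$f(c(k,x))=f(a(k,x,w))$ is shorter than $c(k,x)$. If it has none, then
$c(k,x)$ is alone in its class and is fixed by $f$. Hence, with finitely
many exceptions,
$$x\in L\iff f(c(k,x))\neq c(k,x).$$
Since $k$ is fixed, the right side is decided in time polynomial in
$|x|$.
\end{proof}

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item $\PP=\NP$;
\item $\CF=\PEq$;
\item $\CF=\Ker$.
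\end{enumerate}
\end{theorem}

\begin{proof}
Example~\ref{least} shows that (i) implies (ii), and (ii) implies (iii)
because $\CF\subseteq\Ker\subseteq\PEq$. If (iii) holds,
lemmas~\ref{Dker} and~\ref{Dsection} put the language of every verifier
in $\PP$.
\end{proof}

\start{Suppose now that $V$ is unambiguous.}
A complete invariant need not return an element of the class, so the
preceding argument does not apply to it. Instead we match two short
strings with two long ones. There are two such matchings. We choose
between them by looking at one bit of the witness and at the order in
which the invariant puts the two short strings. The invariant is not yet
known, so a program for it is also made part of the input.

Let $T_e$ be the deterministic transducer with code $e\in\Sigma^*$, in a
standard coding. The time needed to simulate $t$ steps of $T_e$ on $z$
is polynomial in $|e|+|z|+t$. The new short and long strings are
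\begin{align*}
a_b(e,k,x,i,w)&=\tup{0,e,1^k,x,1^i,b,w},\\
c_b(e,k,x,i)&=\tup{1,e,1^k,x,1^i,b,0^{N(k,x)}},
\end{align*}
where $b\in\{0,1\}$, $k\geq1$, $1\leq i\leq p(|x|)$ and $w$ is a witness
for $x$.

Define a bit $o=o(e,k,x,i,w)$ as follows. Run $T_e$ for $N(k,x)$ steps
on $a_0(e,k,x,i,w)$ and on $a_1(e,k,x,i,w)$. Put $o=1$ if both runs halt
and the second output is smaller than the first. Put $o=0$ otherwise.
Write $w_i$ for the $i$-th bit of $w$. Let $S$ be the least reflexive
and symmetric relation on $\Sigma^*$ such that
\begin{equation}\label{link}
a_b(e,k,x,i,w)\ \mathrel{S}\ c_{b\oplus o\oplus w_i}(e,k,x,i)
\end{equation}
for all admissible values of the parameters.

\begin{lemma}\label{Seq}
The relation $S$ is in $\PEq$, and its classes have at most two
elements.
\end{lemma}

\begin{proof}
Each short string occurs in exactly one instance of (\ref{link}).
Consider a long string with parameters $e,k,x,i$. If $x$ has no witness,
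it occurs in no instance. Otherwise $x$ determines $w$, hence $o$ and
$w_i$ are determined, and the string occurs for exactly one value of
$b$. No string is both short and long. So the pairs (\ref{link}) are
disjoint, and $S$ is an equivalence relation with classes of size at
most two. This uses no hypothesis on $T_e$.

To decide whether two distinct strings are related, check that one is
short, that the other is long, and that they have the same $e,k,x,i$.
This includes testing $V(x,w)$ and the length of the padding. If a check
fails, reject. Otherwise the input is at least $N(k,x)$ long, so $o$ can
be computed, and (\ref{link}) tested, in time polynomial in the length
of the input.
\end{proof}

\begin{lemma}\label{Sker}
If $S$ is in $\Ker$, then $L$ is in $\PP$.
\end{lemma}

\begin{proof}
Let $g$ be a complete invariant for $S$, computed by $T_e$ within a
polynomial time bound $r$. Fix this $e$, and fix $k$ as in
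lemma~\ref{pad}. There is a constant $m$, depending on $e$ and $k$, such
that $|a_b(e,k,x,i,w)|\leq m(|x|+p(|x|))$. So for all but finitely many
$x$ in $L$, and all $i$, both runs in the definition of $o$ halt and
return the values of $g$.

Take such an $x$, with witness $w$, and take $1\leq i\leq p(|x|)$. We
omit the parameters. The strings $a_0$ and $a_1$ are not related, so
$g(a_0)\neq g(a_1)$. By the definition of $o$,
$$g(a_o)<g(a_{1-o}).$$
By (\ref{link}), $a_o\mathrel{S}c_{w_i}$ and
$a_{1-o}\mathrel{S}c_{1-w_i}$. Therefore
\begin{equation}\label{read}
g(c_{w_i})<g(c_{1-w_i}).
\end{equation}

Now consider the following algorithm. On input $x$, for
$i=1,\ldots,p(|x|)$, put $u_i=0$ if $g(c_0(e,k,x,i))<g(c_1(e,k,x,i))$,
and $u_i=1$ otherwise. Accept if $V(x,u)$ holds. Since $e$ and $k$ are
fixed, this takes polynomial time. It accepts no string outside $L$. By
(\ref{read}), $u$ is the witness of $x$ for all but finitely many $x$ in
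$L$. So $L$ is in $\PP$.
\end{proof}

\begin{theorem}\label{second}
If $\Ker=\PEq$, then $\PP=\UP$. More precisely, let $\PEq_2$ consist of
the relations in $\PEq$ whose classes have at most two elements. The
following are equivalent:
\begin{enumerate}
\item $\PP=\UP$;
\item $\PEq_2\subseteq\CF$;
\item $\PEq_2\subseteq\Ker$;
\item $\PEq_2\cap\Ker\subseteq\CF$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and let $R$ be in $\PEq_2$. For each $x$ there is at most one
$y<x$ with $y\mathrel{R}x$. So the set of codes $\tup{x,u}$ where $u$ is
a prefix of such a $y$ is in $\UP$, hence in $\PP$. A search through
prefixes then computes the least element of the class of $x$. This gives
(ii). Clearly (ii) implies (iii) and (iv). Lemmas~\ref{Seq}
and~\ref{Sker} show that (iii) implies (i). Lemmas~\ref{Dker}
and~\ref{Dsection} show that (iv) implies (i).
\end{proof}

\begin{cor}\label{strict}
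If $\PP\neq\UP$, then $\CF\subsetneq\Ker\subsetneq\PEq$. In particular
this holds if integers cannot be factored in deterministic polynomial
time.
\end{cor}

\begin{proof}
Since $\UP\subseteq\NP$, the first statement follows from
theorems~\ref{main} and~\ref{second}. For the second, the decision
version of factoring is in $\UP$ \cite{FK}.
\end{proof}

\begin{remark}\label{rel}
The proofs of theorems~\ref{main} and~\ref{second} are unchanged if all
machines, the $T_e$ included, have access to a fixed oracle. So no
oracle makes $\CF=\Ker$ and $\PP\neq\NP$, and no oracle makes
$\CF=\Ker\neq\PEq$.
\end{remark}

\section{Adding quotients freely to an oracle}\label{adding}

We now turn remark~\ref{free} into a method for building oracles. An
oracle will supply a value for each equivalence class. During one
computation these values can be invented as they are needed, by
comparing each new element with those already met. We shall see that
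this reveals only polynomially many other entries of the oracle.
Inventing labels on demand is familiar from the generic group model
\cite{Sh}, and an oracle that returns elements of a fibre is used in
\cite{Si}. The diagonalizations are in the manner of \cite{BGS}.

It is convenient to let an oracle be a function
$O\colon\Sigma^*\to\Sigma^*$ with $|O(q)|\leq|q|$. The language
$\{\tup{q,u}\mid u\text{ is a prefix of }O(q)\}$ gives the same
relativized classes. A machine which runs for $t$ steps asks at most $t$
queries, each of length at most $t$.

Let $M_1,M_2,\ldots$ list the deterministic oracle machines, each
infinitely often. For $e\geq1$ and $\ell\geq0$ put
$t(e,\ell)=(\ell+2)^e$. Let $R^O_{e,\ell}$ be the relation on
$\Sigma^{\leq\ell}$ which holds of $x,y$ when $M^O_e$ accepts
$\tup{x,y}$ within $t(e,\ell)$ steps. Every $R$ in $\PEq^O$ has an
\emph{index}, that is, an $e$ such that $R^O_{e,\ell}$ is the
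restriction of $R$ for every $\ell$.

\begin{definition}
A \emph{cell} is a string of the form $0u$. For $|x|\leq\ell$, the
\emph{name} $\nu(e,\ell,x)$ is the string $1^e01^\ell01^{|x|}0x$ padded
with zeros to length $t(e,\ell)^3$. The names with given $e$ and $\ell$
form the \emph{block} $(e,\ell)$, and their common length is the length
of the block.
\end{definition}

The padding is possible because
$e+3\ell+3\leq4\,t(e,\ell)\leq t(e,\ell)^3$. There are finitely many
blocks of each length. The relation $R^O_{e,\ell}$ depends only on the
values of $O$ at strings shorter than the block $(e,\ell)$, so blocks
can be filled in order of length. Cells will have value $0$ or $1$.
Strings which are neither cells nor names will have the empty string as
value.

\start{Fix the following data} for the rest of this section: integers
$n,c\geq2$; the values of an oracle on $\Sigma^{\leq n}$; a set $E$ of
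positive integers; a set $B$ of cells longer than $n$; and an oracle
machine $F$, with an input on which it halts within $T=n^c$ steps
whatever the answers.

\medskip
The \emph{free run} of $F$ keeps a list of \emph{founders} for each
block, initially empty. It answers a query $q$ by the first applicable
clause below.
\begin{enumerate}
\item If $|q|\leq n$, or $q$ has been answered before, return the known
value.
\item If $q$ is a cell, return $1$ if $q\in B$ and $0$ otherwise.
\item If $q=\nu(e,\ell,x)$ with $e\in E$, perform a \emph{test} for each
founder $y$ of the block: run $M_e$ on $\tup{x,y}$ for $t(e,\ell)$
steps, answering its queries recursively. If some test accepts, return
the value of $\nu(e,\ell,y)$ for the first such $y$. Otherwise make $x$
a founder and return a \emph{new value}.
\item Otherwise return the empty string.
\end{enumerate}
The rule for new values will be specified in each application. The
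recursion terminates because a test asks only queries shorter than $q$.
The \emph{record} of the run is the partial function formed by its
answers to queries longer than $n$.

\begin{lemma}\label{count}
The record is defined on at most $n^{c4^c}$ strings.
\end{lemma}

\begin{proof}
For $j\geq1$ let $K_j$ be the number of strings in the record of length
greater than $T^{3^{-j}}$. All queries have length at most $T$. A test
for a name of length $s$ asks queries of length at most $s^{1/3}$. So
the strings counted by $K_1$ are asked by $F$ itself, and $K_1\leq T$.

A string counted by $K_{j+1}$ is asked either by $F$ or during a test
between two names counted by $K_j$. There are at most $K_j^2$ such
tests, each with at most $T$ queries. Hence $K_{j+1}\leq T+TK_j^2$, and
by induction $K_j\leq T^{4^{j-1}}$. Since $T^{3^{-c}}\leq n$, the number
$K_c$ counts the whole record.
\end{proof}

\begin{lemma}\label{founders}
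Let $(e,\ell)$ be a block longer than $n$, with $e\in E$. Suppose that
$O$ has the given values on $\Sigma^{\leq n}$, that it agrees with the
record on strings shorter than the block, and that $R^O_{e,\ell}$ is an
equivalence relation. Then the founders of the block lie in distinct
classes, and every $x$ whose name is in the record is equivalent to the
founder whose value it received.
\end{lemma}

\begin{proof}
The tests for the block are computations of $M^O_e$. A founder was
rejected against every earlier founder. Any other $x$ was accepted
against the founder whose value it received.
\end{proof}

\section{Applications to relations of bounded growth}

\begin{definition}
An equivalence relation $R$ on $\Sigma^*$ is \emph{polynomially bounded}
if there is a polynomial $p$ such that $x\mathrel{R}y$ implies
$|y|\leq p(|x|)$. It is \emph{length-preserving} if $x\mathrel{R}y$
implies $|x|=|y|$.
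\end{definition}

In the first application each founder represents its own class.

\begin{theorem}\label{oracle1}
There is an oracle $O$ such that $\PP^O\neq\UP^O$ and every polynomially
bounded relation in $\PEq^O$ is in $\CF^O$.
\end{theorem}

\begin{proof}
We build $O$ with at most one cell of value $1$ at each length, so that
$$U=\{1^n\mid O(0u)=1\text{ for some }u\in\Sigma^n\}$$
is in $\UP^O$. We also ensure, for all $e$ and $\ell$:
\begin{itemize}
\item[$(*)$] if $R^O_{e,\ell}$ is an equivalence relation, then
$x\mapsto O(\nu(e,\ell,x))$ is a canonical form for it.
\end{itemize}

Each stage treats one oracle machine $F$, clocked to $n^c$ steps on
inputs of length $n\geq2$, for some $c\geq2$. Choose $n$ beyond all
lengths settled so far, with $n^{c4^c}<2^n$. Extend $O$ to
$\Sigma^{\leq n}$, giving the new cells value $0$ and filling the blocks
so that $(*)$ holds. Perform the free run of $F$ on $1^n$, with $E$ the
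set of all positive integers and $B=\emptyset$. The new value of a
founder $x$ is $x$ itself.

Let $O$ agree with the record. If the run rejects, give value $1$ to one
cell $0u$, $u\in\Sigma^n$, outside the record. There is such a cell by
lemma~\ref{count}. Give all other unsettled cells of length at most
$n^c$ the value $0$.

Now complete the blocks of length at most $n^c$, in order of length. If
$R^O_{e,\ell}$ is an equivalence relation, represent each class by its
founder if it has one, and by its least element otherwise. By
lemma~\ref{founders} this is well defined and agrees with the record. If
$R^O_{e,\ell}$ is not an equivalence relation, give the empty value to
the names outside the record. Then $(*)$ holds, and the free run is the
computation of $F^O$ on $1^n$. So $F^O$ does not decide $U$. After all
the stages, $U$ is not in $\PP^O$.

Finally, let $R$ in $\PEq^O$ have index $e$ and polynomial bound $p$.
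For $\ell\geq|x|$ put $r_\ell(x)=O(\nu(e,\ell,x))$. Say that $\ell$ is
\emph{good} for $x$ if $\ell\geq|x|$ and $p(|r_\ell(x)|)\leq\ell$. The
number $p(p(|x|))$ is good for $x$, because $|x|\leq p(|x|)$ and
$|r_\ell(x)|\leq p(|x|)$. Suppose that $\ell$ is good for $x$ and
$x\mathrel{R}y$. Then $|y|\leq p(|r_\ell(x)|)\leq\ell$, so
$r_\ell(y)=r_\ell(x)$ and $\ell$ is good for $y$. Hence the function
that sends $x$ to $r_\ell(x)$, for the least good $\ell$, is a canonical
form for $R$ in $\FP^O$.
\end{proof}

\begin{remark}
By remark~\ref{rel}, the oracle of theorem~\ref{oracle1} satisfies
$\CF^O\subsetneq\Ker^O\subsetneq\PEq^O$, although the three classes have
the same polynomially bounded members. So paddings of unbounded degree
cannot be removed from section~\ref{choice} by any argument that
relativizes.
\end{remark}

In the second application the new values are random labels.

\begin{theorem}\label{oracle2}
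There is an oracle $O$ such that every length-preserving relation in
$\PEq^O$ is in $\Ker^O$, but some such relation is not in $\CF^O$.
\end{theorem}

\begin{proof}
The relation with no canonical form will be
$$u\mathrel{W}v\iff u=v,\ \text{or}\ |u|=|v|\text{ and }O(0u)=O(0v)=1.$$
We maintain a finite set $E$ of positive integers, initially empty. To
\emph{serve} a block $(e,\ell)$ means the following. If $e\in E$ and
$R^O_{e,\ell}$ is an equivalence relation, choose an injection from its
classes into $\Sigma^{\ell+1}$, and give $\nu(e,\ell,x)$ the label of
the class of $x$. Otherwise give every name in the block the empty
value.

Stage $s\geq1$ begins by adding $s$ to $E$. It treats the $s$-th clocked
oracle transducer $F$, with time bound $n^c$ and $c\geq2$. Choose $n$
beyond all lengths settled so far, with
\begin{equation}\label{large}
\frac{n^{c4^c}+1}{2^n-1}<\frac12 .
\end{equation}
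Extend $O$ to $\Sigma^{\leq n}$, giving the new cells value $0$ and
serving the new blocks. Then consider the following random extension to
length $n^c$. Choose an ordered pair of distinct $u,v\in\Sigma^n$
uniformly. Give $0u$ and $0v$ value $1$, and the other new cells value
$0$. Serve the new blocks in order of length, choosing each injection
uniformly.

Suppose that in some outcome one of these blocks $(e,\ell)$ has
$e\in E$ and $R^O_{e,\ell}$ is not an equivalence relation. Then adopt
that outcome, remove $e$ from $E$, and start again with the same $F$ and
a larger $n$. This happens only finitely often in a stage. So we may
assume that all these relations are equivalence relations in every
outcome.

Fix $u$ and $v$. Consider the free run of $F$ on $u$ with $B=\{0u,0v\}$,
where the new value of a founder is drawn uniformly from the strings in
$\Sigma^{\ell+1}$ not yet used in its block. We claim that its output
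has the same distribution as $F^O(u)$.

Let $H$ be a possible record, with $h_{e,\ell}$ founders in the block
$(e,\ell)$. The free run produces $H$ with probability
\begin{equation}\label{prob}
\prod_{(e,\ell)}\ \prod_{j<h_{e,\ell}}\frac1{2^{\ell+1}-j}.
\end{equation}
The random extension always agrees with $H$ outside the blocks with
$e\in E$. Reveal those blocks in the order in which they are served, and
suppose that $O$ agrees with $H$ on the blocks before $(e,\ell)$. By
lemma~\ref{founders} the founders of $(e,\ell)$ lie in distinct classes.
So they receive the labels prescribed by $H$ with conditional
probability $\prod_{j<h_{e,\ell}}(2^{\ell+1}-j)^{-1}$. By the same
lemma, $O$ then agrees with $H$ on the whole block. Thus (\ref{prob}) is
also the probability that $O$ extends $H$. Two different records
disagree at the first draw where their runs differ, so these events are
disjoint, and their probabilities add up to $1$. When $O$ extends $H$,
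the value $F^O(u)$ is the output of the run with record $H$. This proves
the claim.

Now fix only $u$. With the same random draws, the free run with
$B=\{0u,0v\}$ coincides with the free run with $B=\{0u\}$, unless the
latter asks for $0v$. The latter run is independent of $v$. It has one
output and, by lemma~\ref{count}, it asks for at most $n^{c4^c}$ cells
longer than $n$. Hence, by the claim and (\ref{large}), the probability
that $F^O(u)=v$ is less than $\frac12$. By symmetry the same holds for
$F^O(v)=u$.

Adopt an outcome in which neither event occurs. There $\{u,v\}$ is a
class of $W$, and a canonical form must send one of its elements to the
other. So $F^O$ is not a canonical form for $W$. This ends the stage.

After all the stages, $W$ is not in $\CF^O$. Let $R$ in $\PEq^O$ be
length-preserving, with index $e$. Then $e$ is never removed from $E$.
So $x\mapsto\tup{1^{|x|},O(\nu(e,|x|,x))}$ is a complete invariant for
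$R$ on all sufficiently long strings. A finite table takes care of the
others, and $R$ is in $\Ker^O$.
\end{proof}

\section{Conclusions and future work}

Formal quotients add no computing power to polynomial time. Embedding
them all into the strings yields unique choice, $\PP=\UP$. Splitting
them, even just those that are already embedded, is equivalent to
choice, $\PP=\NP$. Thus the problem whether complete invariants can
always be turned into canonical forms is the $\PP$ versus $\NP$ problem
itself. For relations of bounded growth, on the other hand, the free
construction can be imitated inside an oracle.

One question of \cite{FG} is not settled here for unrestricted
relations: whether some oracle satisfies $\CF\neq\Ker=\PEq$. By
theorem~\ref{main} this is the same as asking for an oracle with
$\Ker=\PEq$ and $\PP\neq\NP$, and by theorem~\ref{second} such an oracle
must have $\PP=\UP$. Our argument stops at $\UP$ because of
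lemma~\ref{Seq}. With several witnesses, an arbitrary program $T_e$ may
order their short strings inconsistently, and the relation may fail to
be transitive. It remains to see whether this obstacle can be avoided,
or whether it can be used to build the oracle.

\begin{thebibliography}{10}

\bibitem{BGS}
T.~Baker, J.~Gill, and R.~Solovay.
Relativizations of the $\mathrm{P}=?\,\mathrm{NP}$ question.
\emph{SIAM J. Comput.}, 4:431--442, 1975.

\bibitem{BG1}
A.~Blass and Y.~Gurevich.
Equivalence relations, invariants, and normal forms.
\emph{SIAM J. Comput.}, 13:682--689, 1984.

\bibitem{BG2}
A.~Blass and Y.~Gurevich.
Equivalence relations, invariants, and normal forms, II.
In \emph{Logic and Machines: Decision Problems and Complexity}, volume
171 of \emph{Lecture Notes in Comput. Sci.}, pages 24--42. Springer,
1984.

\bibitem{D}
R.~Diaconescu.
Axiom of choice and complementation.
\emph{Proc. Amer. Math. Soc.}, 51:176--178, 1975.

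\bibitem{FK}
M.~R. Fellows and N.~Koblitz.
Self-witnessing polynomial-time complexity and prime factorization.
\emph{Des. Codes Cryptogr.}, 2:231--235, 1992.

\bibitem{FG}
L.~Fortnow and J.~A. Grochow.
Complexity classes of equivalence problems revisited.
\emph{Inform. and Comput.}, 209:748--763, 2011.

\bibitem{MR}
M.~E. Maietti and G.~Rosolini.
Quotient completion for the foundation of constructive mathematics.
\emph{Log. Univers.}, 7:371--402, 2013.

\bibitem{Sh}
V.~Shoup.
Lower bounds for discrete logarithms and related problems.
In \emph{EUROCRYPT '97}, volume 1233 of \emph{Lecture Notes in Comput.
Sci.}, pages 256--266. Springer, 1997.

\bibitem{Si}
D.~R. Simon.
Finding collisions on a one-way street: can secure hash functions be
based on general assumptions?
In \emph{EUROCRYPT '98}, volume 1403 of \emph{Lecture Notes in Comput.
Sci.}, pages 334--345. Springer, 1998.

\bibitem{V}
L.~G. Valiant.
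Relative complexity of checking and evaluating.
\emph{Inform. Process. Lett.}, 5:20--23, 1976.

\end{thebibliography}

\end{document}
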